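\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ens}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\khat}{\hat{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Av}{Av}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title[Sabine's law for viscoelastic boundary damping]{On Sabine's reverberation law for the wave equation with viscoelastic boundary damping}
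\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive Sabine's law of room acoustics from the wave equation in a bounded Lipschitz domain whose wall has a completely monotonic memory kernel. For every domain and every kernel the eigenvalues obey Weyl's law, and their decay rates, divided by Sabine's rate, have mean one. This proves a conjecture of Stahn in a quantitative form. Suppose that almost all billiard trajectories are absorbed at the same rate, as happens in ergodic rooms and in rational polygons. Then almost every eigenvalue has Sabine's decay rate, and almost every mode of the undamped room loses its energy according to Sabine's exponential law, uniformly for all times. For the disk the law for individual eigenvalues fails.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Throughout, $\Omega\subset\R^d$, $d\geq2$, is a bounded Lipschitz domain with outward normal $n$. We regard it as a room in which sound obeys
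\begin{equation}\label{eq:wave}
 \begin{cases}
  U_{tt}-\Delta U=0 & \text{in }\Omega,\\
  \partial_nU+b\,k*U_t=0 & \text{on }\partial\Omega .
 \end{cases}
\end{equation}
The kernel is $k(t)=\int_0^\infty e^{-\tau t}d\nu(\tau)$, where $\nu\neq0$ is a positive measure on $(0,\infty)$ with $\int\tau^{-1}d\nu<\infty$. Its Laplace transform is $\khat(z)=\int(z+\tau)^{-1}d\nu$. The function $0\leq b\in L^\infty(\partial\Omega)$, $b\neq0$, describes the distribution of absorbing material. The case $b=1$ is the model of \cite{PP,DFMPa,Stahn}.

In terms of $p=U_t$, $v=-\nabla U$ and a memory variable $\psi(t,\tau,x)$ on the wall, (\ref{eq:wave}) becomes
\begin{equation}\label{eq:system}
 \begin{cases}
  p_t+\Div v=0,\quad v_t+\nabla p=0 & \text{in }\Omega,\\
  \psi_t+\tau\psi=\sqrt b\,p,\quad v\cdot n=\sqrt b\int\psi\,d\nu & \text{on }\partial\Omega.
 \end{cases}
\end{equation}
The solution with initial state $\xx=(p,v,\psi)$ has the energy
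\[
 E(t,\xx)=\int_\Omega\abs{p(t)}^2+\abs{v(t)}^2dx+\int_0^\infty\!\!\int_{\partial\Omega}\abs{\psi(t)}^2dS\,d\nu .
\]
Sabine's law \cite{Sabine} predicts that the energy of sound of frequency $\omega$ decays like $e^{-2\gamma_*(\omega)t}$, at a rate which depends on the room only through its volume and its total absorption:
\begin{equation}\label{eq:sabine}
 \gamma_*(\omega)=\frac{S_b}{\abs\Omega}\,\Re\khat(i\omega),\qquad S_b=\int_{\partial\Omega}b\,dS .
\end{equation}
For $d=3$ this is the familiar formula $2\gamma_*=(4\abs\Omega)^{-1}\int\alpha\,dS$. Here $\alpha=8b\,\Re\khat$ is the random incidence absorption coefficient of a nearly rigid wall \cite{MB}. The wall in (\ref{eq:wave}) is nearly rigid at high frequency, since $\khat(i\omega)\to0$.

Our aim is to prove this law. Let $-\gamma_j+i\omega_j$ be the oscillating eigenvalues of (\ref{eq:system}), defined in Section \ref{sec:semigroup}, and let $N(s)$ count those with $\omega_j\leq s$. Our first main result, Theorem \ref{thm:mean}, needs no further hypothesis on $\Omega$, $k$ or $b$. It says that $N(s)$ satisfies Weyl's law and that
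\[
 \frac1{N(s)}\sum_{\omega_j\leq s}\frac{\gamma_j}{\gamma_*(\omega_j)}\longrightarrow1\qquad(s\to\infty).
\]

Individual modes depend on the rays. To first order, a plane wave meeting the wall at an angle $\theta$ with the normal loses the fraction $4b\,\Re\khat/\cos\theta$ of its energy. For a billiard trajectory with impact points $x_i$, angles $\theta_i$ and chord lengths $\ell_i$ we therefore put
\begin{equation}\label{eq:rho}
 \varrho=\frac{\abs\Omega}{2S_b}\,\lim_{m\to\infty}\frac{\sum_{i\leq m}4b(x_i)/\cos\theta_i}{\sum_{i\leq m}\ell_i}.
\end{equation}
This is defined almost everywhere on $\Omega\times\Sph$, and its average $\Av\varrho$ over that set is $1$ (Appendix \ref{apx:billiard}). We call the room \emph{diffuse} if $\varrho=1$ almost everywhere. Ergodic rooms, rational polygons and rectangular boxes are diffuse for every $b$.

Our other main results are Theorems \ref{thm:modes} and \ref{thm:energy}. For a diffuse room they show that, along subsequences of density one,
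\[
 \frac{\gamma_j}{\gamma_*(\omega_j)}\to1\qquad\text{and}\qquad
 \sup_{t\geq0}\abs{E(t,\ee_l)-e^{-2\gamma_*(\mu_l)t}}\to0 .
\]
Here $\ee_l$ is the normalized mode of frequency $\mu_l$ of the undamped room. For an arbitrary room they bound the spread of the decay rates by the spread of $\varrho$, and they show that on average the energy never decays faster than Sabine predicts. The relevant time $1/\gamma_*(\mu)$ can be as large as $\mu^2$, far beyond the usual range of geometrical optics.

The semigroup for (\ref{eq:system}) was introduced in \cite{DFMPa}. The papers \cite{Stahn,RSS} study the decay of the worst classical solution. Eigenvalue asymptotics were obtained for the interval and for single angular modes of the disk \cite{DFMPb,Stahn}. In his last section Stahn conjectures that every Lipschitz domain has eigenvalues approaching the imaginary axis at the rate $\Re\khat$. This is contained in Corollary \ref{cor:stahn}.

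Formal perturbation arguments for Sabine's law are classical \cite{MB}, and Joyce \cite{Joyce} related it to ergodicity within ray acoustics. For smooth interior damping on a closed manifold, Sj\"ostrand \cite{Sj} found the mean of the decay rates and proved their concentration in the ergodic case. For boundary damping in smooth strictly convex domains, Galkowski \cite{Gal} confined the spectrum to strips determined by a Sabine law. A self-adjoint counterpart of our mean value formula is the average gap between Robin and Neumann eigenvalues \cite{RWY,FL}. We know of no earlier proof of the statements above, even for smooth domains.

The comparison of eigenvalues with time averages of the damping goes back to \cite{Leb,Sj}. Our Proposition \ref{prop:ens} is in the spirit of the results on boundary values of eigenfunctions in \cite{GL,HZ,Burq}, and it uses a blow-up at almost every boundary point as in \cite{Brown,FL}. Two features of (\ref{eq:wave}) require more. The reactive part of $\khat$ may be much larger than $\Re\khat$, so we need a trace formula whose error is small compared with $\Re\khat$ alone. Also, there is no parametrix on the relevant time scale. We do without one by showing that, as the dissipation acts, the phase space density of the field stays bounded and invariant under the billiard.

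Section \ref{sec:semigroup} sets up the semigroup and Section \ref{sec:ens} treats boundary values. The main results are proved in Sections \ref{sec:mean} and \ref{sec:law}. Examples and open questions follow in Sections \ref{sec:examples} and \ref{sec:further}. The appendices collect facts on billiards and the standard results that we use.

\section{The semigroup approach}\label{sec:semigroup}
Let $\Gamma:H^1(\Omega)\to L^2(\partial\Omega)$ be the trace and $\Gamma_b=\sqrt b\,\Gamma$. Let $H:H^1\to(H^1)^*$ be the non-negative Neumann Laplacian. It has real orthonormal eigenfunctions $\phi_l$ with eigenvalues $\mu_l^2$. For $0<h\leq1$ put $\norm u_h^2=\norm{\nabla u}^2+h^{-2}\norm u^2$, and denote the dual norm by $\norm\cdot_*$. The trace inequality reads
\begin{equation}\label{eq:trace}
 \norm{\Gamma u}^2\leq Ch\norm u_h^2 .
\end{equation}

We have $\khat(r)\to0$ as $r\to\infty$. Define
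\[
 \eps(\lambda)=\int\frac{\tau\,d\nu}{\lambda^2+\tau^2},
\]
so that $\eps(\omega)=\Re\khat(i\omega)$ for $\omega>0$. On $(0,\infty)$ the function $\eps$ decreases to zero and $\omega^2\eps(\omega)$ increases. For $\abs{\arg z}\leq3\pi/4$ we have $\abs{z+\tau}\geq c(\abs z+\tau)$, and so
\begin{equation}\label{eq:imp}
 |\khat(z)|+\abs z\int\frac{d\nu}{\abs{z+\tau}^2}\leq C\khat(\abs z),\qquad
 \int\frac{\tau\,d\nu}{\abs{z+\tau}^2}\leq C\eps(\abs z).
\end{equation}
For $\abs{\arg\lambda}\leq\pi/8$, inspection of the integrand gives
\begin{equation}\label{eq:eps}
 c\,\eps(\abs\lambda)\leq\abs{\eps(\lambda)}\leq C\eps(\abs\lambda),\qquad \abs{\lambda\eps'(\lambda)}\leq C\abs{\eps(\lambda)} .
\end{equation}

Following \cite{DFMPa} we work in $\Ho=L^2(\Omega)\times\nabla H^1(\Omega)\times L^2_\nu((0,\infty);L^2(\partial\Omega))$ with
\[
 \A(p,v,\psi)=(\Div v,\ \nabla p,\ \tau\psi-\Gamma_bp).
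\]
The domain consists of the states with $p\in H^1$ for which this expression lies in $\Ho$ and $v\cdot n=\sqrt b\int\psi\,d\nu$. Green's formula gives
\[
 \Re\langle\A\xx,\xx\rangle=\D[\xx]:=\int\tau\norm{\psi(\tau)}^2d\nu .
\]
For $z\notin(-\infty,0]$, the equation $(z+\A)(p,v,\psi)=(q,w,\varphi)$ is equivalent to
\begin{equation}\label{eq:res}
\begin{gathered}
 v=\frac{w-\nabla p}z,\qquad\psi=\frac{\Gamma_bp+\varphi}{z+\tau},\\
 P(z)p:=\big(H+z^2+z\khat(z)\Gamma_b^*\Gamma_b\big)p=zq+\nabla^*w-z\Gamma_b^*\int\frac{\varphi\,d\nu}{z+\tau}.
\end{gathered}
\end{equation}
Suppose that $h\abs z$ is comparable to $1$ and $\abs{\arg z}\leq3\pi/4$. By (\ref{eq:trace}) and (\ref{eq:imp}), the last right-hand side has norm
\begin{equation}\label{eq:rhs}
 \norm\cdot_*\leq C\big(\norm q+\norm w+\khat(\abs z)^{1/2}\norm\varphi\big).
\end{equation}

Since $P(1)$ is coercive, $T(t)=e^{-t\A}$ is a contraction semigroup. We have $E(t,\xx)=\norm{T(t)\xx}^2$, and by density $\frac d{dt}E=-2\D[T(t)\xx]$ holds in integrated form for all $\xx\in\Ho$.

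By the analytic Fredholm theorem, $P(z)^{-1}$ is meromorphic off $(-\infty,0]$. Formula (\ref{eq:res}) writes $(z+\A)^{-1}$ as a holomorphic term plus $P(z)^{-1}$ multiplied by two holomorphic factors. The left factor has a holomorphic left inverse and the right factor has a holomorphic right inverse. Hence $-\A$ and $P$ have the same eigenvalues there, with the same algebraic multiplicities.

We list the eigenvalues $z_j=-\gamma_j+i\omega_j$ with $\omega_j\geq\max\{1,\gamma_j\}$ according to multiplicity and increasing $\omega_j$. Apart from complex conjugates, this omits only a bounded part of the spectrum and the overdamped part. We put
\[
 r_j=\gamma_j/\gamma_*(\omega_j).
\]

\begin{Lemma}\label{lem:sector}
 Let $z=-\gamma+i\omega$ with $\omega\geq\max\{1,\abs\gamma\}$. If $\langle P(z)u,u\rangle=0$ for some $u\neq0$, then $0\leq\gamma\leq C\omega\eps(\omega)$.
\end{Lemma}
\begin{proof}
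 Divide by $z$. The imaginary and real parts give
 \[
  \norm u^2=\frac{\norm{\nabla u}^2}{\abs z^2}+\norm{\Gamma_bu}^2\!\int\frac{d\nu}{\abs{z+\tau}^2},\qquad
  2\gamma\norm u^2=\norm{\Gamma_bu}^2\!\int\frac{\tau\,d\nu}{\abs{z+\tau}^2}.
 \]
 The first identity and (\ref{eq:trace}) yield $\norm{\Gamma_bu}^2\leq C\abs z\norm u^2$. Now use (\ref{eq:imp}) in the second.
\end{proof}

Let $\A_0$ be the operator obtained for $b=0$. It is the direct sum of a skew-adjoint operator and multiplication by $\tau$, so it is normal. The modes of the undamped room are
\[
 \ee_l=2^{-1/2}(\phi_l,\,i\mu_l^{-1}\nabla\phi_l,\,0),\qquad\A_0\ee_l=-i\mu_l\ee_l\qquad(\mu_l>0).
\]
They are orthonormal. On the orthogonal complement of their span, the spectrum of $\A_0$ lies in $i[0,\infty)\cup[0,\infty)$.

\begin{Lemma}\label{lem:compare}
 As $h\to0$ we have $\norm{(\zeta+h\A)^{-1}-(\zeta+h\A_0)^{-1}}\to0$, locally uniformly in $\Re\zeta>0$.
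\end{Lemma}
\begin{proof}
 Solve (\ref{eq:res}) with $z=\zeta/h$ and a right-hand side of norm one, for $\A$ and for $\A_0$. The inverse of $H+z^2$ is uniformly bounded from $\norm\cdot_*$ to $\norm\cdot_h$, so $\norm{p_0}_h\leq C$. By (\ref{eq:trace})--(\ref{eq:rhs}),
 \[
  \norm{p-p_0}_h\leq C\khat(\abs z)\norm p_h+C\khat(\abs z)^{1/2}.
 \]
 Hence $\norm{p-p_0}_h\to0$, and $p-p_0$ and $v-v_0$ are $o(h)$ in $L^2$. So is $\psi-\psi_0=\Gamma_bp/(z+\tau)$, by (\ref{eq:trace}) and (\ref{eq:imp}).
\end{proof}

\section{Boundary values of high-frequency ensembles}\label{sec:ens}
Fix a compact interval $J\subset(0,\infty)$ and a sequence $h\to0$. For each $h$ let $(u_\alpha)$ be a measurable family in $H^1(\Omega)$, indexed by a $\sigma$-finite measure space. We write $\ens X=h^d\int X_\alpha\,d\alpha$ and usually drop the index. We call the family an \emph{ensemble} if the following two conditions hold.
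\begin{itemize}
 \item[(a)] $\ens{\norm u^2}\leq C$, and $\int\abs{\langle u_\alpha,\phi\rangle}^2d\alpha\leq C\norm\phi^2$ for all $\phi\in L^2(\Omega)$.
 \item[(b)] $(H-\omega_\alpha^2+\beta_\alpha\Gamma_b^*\Gamma_b)u_\alpha=f_\alpha$, where $h\omega_\alpha\in J$, $\sup_\alpha h\abs{\beta_\alpha}\to0$ and $\ens{\norm f_*^2}\to0$.
\end{itemize}

Let $\tilde u$ be the extension of $u$ by zero, and let $a^w=a^w(x,hD)$ denote Weyl quantization. After passing to a subsequence the ensemble has a semiclassical measure \cite[Chapter 5]{Zw}:
\[
 \ens{\langle a^w\tilde u,\tilde u\rangle}\to(2\pi)^{-d}\int aF\,dx\,d\xi\qquad(a\in C_c^\infty(\R^{2d})).
\]
The measure has a bounded density $F\geq0$, as one sees by applying the second inequality in (a) to coherent states. The same argument gives $F\leq1$ if that inequality holds with $C=1$ for some family $u^0$ with $\ens{\norm{u-u^0}^2}\to0$. By (b) and interior ellipticity, $F$ vanishes unless $x\in\Omega$ and $\abs\xi\in J$. We extend $\varrho$ homogeneously of degree zero in $\xi$.

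\begin{Proposition}\label{prop:ens}
 For every ensemble with density $F$,
 \[
  \ens{\norm u^2}\to(2\pi)^{-d}\int F,\qquad
  \ens{\norm{\Gamma_bu}^2}\to\frac{2S_b}{\abs\Omega}\,(2\pi)^{-d}\int\varrho F .
 \]
\end{Proposition}

The limits are determined by $F$, so in the proof we may pass to further subsequences.

\subsection{Pointwise bounds}
Let $G=(1+h^2H)^{-1}$ and $c_\alpha=1+h^2\omega_\alpha^2$. Condition (b) says that
\[
 u=c_\alpha Gu+h^2G(f-\beta\Gamma_b^*\Gamma_bu).
\]
Iterating $d$ times and using (\ref{eq:trace}), we get $u=u^\flat+u'$ with
\[
 u^\flat=c_\alpha^dG^du,\qquad h^{1/2}\norm{u'}_h\leq C\big(h^{1/2}\norm f_*+h\abs\beta\,\norm{\Gamma u}\big).
\]
By (\ref{eq:heat}) and condition (a), for $x,x'\in\overline\Omega$,
\begin{equation}\label{eq:point}
 \ens{|u^\flat(x)|^2}\leq C,\qquad\ens{|u^\flat(x)-u^\flat(x')|^2}\leq C(\abs{x-x'}/h)^{2\varsigma}.
\end{equation}
Since $\norm{\Gamma u'}\leq Ch^{1/2}\norm{u'}_h$ and $h\abs\beta\to0$, the term $\norm{\Gamma u}$ can be absorbed. We obtain
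\begin{equation}\label{eq:small}
 \ens{\norm{\Gamma u}^2}\leq C,\qquad\ens{h\norm{u'}_h^2+h^{-1}\norm{u'}^2+\norm{\Gamma u'}^2}\to0 .
\end{equation}
In particular $\ens{h^2\norm{\nabla u}^2}\leq C$, so no mass escapes to $\xi=\infty$. By (\ref{eq:point}) and (\ref{eq:small}), no mass concentrates at $\partial\Omega$. This proves the first limit in Proposition \ref{prop:ens}.

\subsection{Blow-up at the boundary}
Regard $u^\flat$ as a function with values in $L^2(h^dd\alpha)$, and extend it to $\R^d$ so that (\ref{eq:point}) persists (Whitney extension). For $x\in\partial\Omega$ and $y,y'\in\R^d$ put
\[
 C_h(x;y,y')=\ens{u^\flat(x+hy)\overline{u^\flat(x+hy')}} .
\]
These functions are bounded and equicontinuous in $(y,y')$. Along a subsequence, $C_h(\cdot\,;y,y')$ converges weakly$^*$ in $L^\infty(\partial\Omega)$ for all $y,y'$. The limit $C(x;y,y')$ is continuous in $(y,y')$. We may pass to the limit after integrating $C_h$ against functions which converge in $L^1$, also when $y=0$ is held fixed.

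For almost every $x$, the domains $\Omega_{x,h}=(\Omega-x)/h$ converge locally to the half-space $\mathbb H_x=\{y\cdot n(x)<0\}$. Let $C_x$ be the operator on $L^2(\mathbb H_x)$ with kernel $C(x;\cdot,\cdot)$. For almost every $x$ it has the following three properties.

\emph{(i) It is non-negative, with norm at most a fixed constant.} Indeed, the family $u^\flat$ satisfies (a), and the second inequality in (a) gives this bound for $C_h$ on $\Omega_{x,h}$.

\emph{(ii) It commutes with tangential translations.} Write the boundary locally as $x=(x',g(x'))$. For $e\in\R^{d-1}$ let $x^+$ be the boundary point over $x'+he$. Then
\[
 C_h(x^+;y,y')=C_h(x;y+t_h,y'+t_h),\qquad t_h=(x^+-x)/h .
\]
The left side still converges weakly$^*$ to $C(x;y,y')$, because translations are continuous in $L^1$. Moreover $t_h\to(e,e\cdot\nabla g(x'))$ almost everywhere. Equicontinuity gives the claim for a countable dense set of $e$, and hence for all $e$.

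\emph{(iii) It commutes with the Neumann Laplacian of $\mathbb H_x$.} Let $\phi\in C_c^\infty(\R^d)$ be real and even in $y_d$. Let $\phi_x$ be obtained from $\phi$ by a rotation, measurable in $x$, which takes $e_d$ to $n(x)$. We claim that
\begin{equation}\label{eq:local}
 \int_{\partial\Omega}\Big\langle\!\!\Big\langle\Big|\int_{\Omega_{x,h}}u^\flat(x+hy)\,(\Delta+h^2\omega^2)\phi_x(y)\,dy\Big|^2\Big\rangle\!\!\Big\rangle\,dS(x)\to0 .
\end{equation}
To see this, test (b) with $\phi_x((\cdot-x)/h)$ and integrate by parts once more. Write $f=h^{-1}q+\nabla^*w$ with $\norm q+\norm w\leq C\norm f_*$. A ball of radius $O(h)$ meets $\partial\Omega$ in a set of measure $O(h^{d-1})$. So by Cauchy--Schwarz and Fubini, the terms with $f$ and $\beta$ contribute at most
\[
 C\ens{h\norm f_*^2+h^2\abs\beta^2\norm{\Gamma u}^2}.
\]
In the same way, replacing $u$ by $u^\flat$ costs at most $C\ens{h^{-1}\norm{u'}^2+\norm{\Gamma u'}^2}$.

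There remains the integral of $u^\flat\partial_n\phi_x$ over $\partial\Omega_{x,h}$. The $L^1$-norm of $\partial_n\phi_x$ on this surface is bounded. It tends to zero if $x$ is a point of differentiability of the boundary and a Lebesgue point of $n$. Now (\ref{eq:point}), (\ref{eq:small}) and dominated convergence prove (\ref{eq:local}).

Since $\omega$ is real, (\ref{eq:local}) implies $\langle C_x\Delta\phi_x,\phi_x'\rangle=\langle C_x\phi_x,\Delta\phi_x'\rangle$ for any two such test functions. Countably many of them span a core of the Neumann Laplacian, so (iii) follows.

\smallskip
The tangential translations and the Neumann Laplacian have simple joint spectrum. They are diagonalized by the tangential Fourier transform combined with the cosine transform in the normal direction. Hence $C_x$ is a multiplier for this transform. Writing $^*$ for reflection in $\partial\mathbb H_x$, we have
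\begin{equation}\label{eq:mult}
 C(x;y,y')=(2\pi)^{-d}\int\Phi(x,\xi)\big(e^{i\xi\cdot(y-y')}+e^{i\xi\cdot(y-y'^*)}\big)d\xi
 \qquad(y,y'\in\overline{\mathbb H_x}).
\end{equation}
Here $0\leq\Phi\leq C$ and $\Phi(x,\xi)=\Phi(x,\xi^*)$. The function $\Phi(x,\cdot)$ is integrable because the kernel is bounded and continuous. Taking $y=y'=0$ and using (\ref{eq:small}), we get
\begin{equation}\label{eq:bdry}
 \ens{\norm{\Gamma_bu}^2}\to(2\pi)^{-d}\int_{\partial\Omega}\int_{\xi\cdot n>0}4b\,\Phi\,d\xi\,dS .
\end{equation}

\subsection{Proof of Proposition \ref{prop:ens}}
It remains to identify $\Phi$ as the boundary value of $F$. Let $a\in C_c^\infty(\R^{2d})$ be real. Testing (b) with $a^w\tilde u$ gives
\[
 \langle\tilde u,(-\Delta-\omega^2)a^w\tilde u\rangle
 =\langle f,a^w\tilde u\rangle-\beta\langle\Gamma_bu,\Gamma_ba^w\tilde u\rangle-\int_{\partial\Omega}u\,\overline{\partial_na^w\tilde u}\,dS .
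\]
Multiply by $h$ and take imaginary parts. The left side becomes $\langle(\xi\cdot\nabla_xa)^w\tilde u,\tilde u\rangle$.

The operators $a^w$ and $h\nabla a^w$ are $O(h^{-1})$ from $L^2$ to $\norm\cdot_h$, and they are uniformly bounded on Hilbert space valued $L^\infty$. By (b), (\ref{eq:trace}), (\ref{eq:point}) and (\ref{eq:small}), the first two terms on the right disappear in the limit. For the same reasons $u$ may be replaced by $u^\flat$ in the third. After rescaling, the kernel of $h\partial_na^w$ at $x$ converges in $L^1$ to
\[
 \kappa_x(y)=(2\pi)^{-d}\int i\,\xi\cdot n(x)\,a(x,\xi)e^{-i\xi\cdot y}d\xi .
\]
Therefore
\[
 (2\pi)^{-d}\int(\xi\cdot\nabla_xa)F=-\Im\int_{\partial\Omega}\int_{\mathbb H_x}\overline{\kappa_x(y)}\,C(x;0,y)\,dy\,dS .
\]

By (\ref{eq:mult}), $C(x;0,y)=2(2\pi)^{-d}\int\Phi e^{-i\xi\cdot y}d\xi$, and this expression is even under $y\mapsto y^*$. Split $a(x,\cdot)$ into its even and odd parts under $\xi\mapsto\xi^*$. For the even part, the tangential Fourier transforms of $\kappa_x$ and of $C(x;0,\cdot)$ are both real, so the inner integral is real. For the odd part, $\kappa_x$ is even in the normal variable. The inner integral is then half of the integral over $\R^d$, which makes it $-i(2\pi)^{-d}\int\xi\cdot n\,a\,\Phi\,d\xi$. We conclude that
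\[
 \int(\xi\cdot\nabla_xa)F\,dx\,d\xi=\int_{\partial\Omega}\int\xi\cdot n\,a\,\Phi\,d\xi\,dS .
\]

Thus $\xi\cdot\nabla_xF=-(\xi\cdot n)\Phi\,dS$ on $\R^d$ for almost every $\xi$. Disintegrate this identity along lines by means of (\ref{eq:area}), and recall that $F=0$ outside $\Omega$. On almost every chord, $F$ is constant and equals the value of $\Phi$ at both end points. Since $\Phi(x,\xi)=\Phi(x,\xi^*)$, the function $\Phi$ is invariant under the billiard map on almost every sphere $\abs\xi=\mathrm{const}$. Now (\ref{eq:bdry}) and (\ref{eq:birk}) give the second limit. \qed

\smallskip
Let $c_\Omega=(2\pi)^{-d}\abs\Omega\abs{\{\abs\xi\leq1\}}$ be Weyl's constant. As a first consequence we recover the boundary Weyl law; compare \cite{HZ,FL}.

\begin{Corollary}\label{cor:weyl}
 We have $\sum_{\mu_l\leq s}\norm{\Gamma_b\phi_l}^2\sim2S_b\abs\Omega^{-1}c_\Omega s^d$ as $s\to\infty$.
\end{Corollary}
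\begin{proof}
 The $\phi_l$ with $h\mu_l\in J$ form an ensemble with $F\leq1$. Weyl's law and the first limit in Proposition \ref{prop:ens} force $F=1$ on $\Omega\times\{\abs\xi\in J\}$. Apply the second limit, recall that $\Av\varrho=1$, and sum over dyadic intervals.
\end{proof}

\section{The mean decay rate}\label{sec:mean}
This section contains our first main result.

\begin{Theorem}\label{thm:mean}
 For every $\Omega$, $k$ and $b$ as in Section \ref{sec:intro}, as $s\to\infty$,
 \[
  N(s)\sim c_\Omega s^d,\qquad\frac1{N(s)}\sum_{\omega_j\leq s}r_j\to1 .
 \]
\end{Theorem}

Markov's inequality then gives Stahn's conjecture, with an explicit constant and for a positive proportion of the spectrum.

\begin{Corollary}\label{cor:stahn}
 For every $\eta>0$, the indices $j$ with
 \[
  0\leq-\Re z_j\leq(1+\eta)\,S_b\abs\Omega^{-1}\,\Re\khat(i\Im z_j)
 \]
 have lower density at least $\eta/(1+\eta)$.
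\end{Corollary}

\subsection{A dyadic trace formula}
We use the variable $\lambda=-iz$, so that $z_j$ corresponds to $\lambda_j=\omega_j+i\gamma_j$. Put $\beta_\pm(\lambda)=\pm i\lambda\khat(\pm i\lambda)$ and $\Sigma_R=\{\abs{\arg\lambda}<\pi/8,\ \abs\lambda>R\}$. In this sector,
\begin{equation}\label{eq:beta}
 \abs{\beta_\pm}\leq C\abs\lambda\khat(\abs\lambda),\qquad\overline{\beta_+(\bar\lambda)}=\beta_-(\lambda),\qquad\beta_+-\beta_-=2i\lambda\eps(\lambda).
\end{equation}
Fix a large number $R$ which is none of the $\mu_l$ and none of the $\abs{\lambda_j}$. Let $R_m=2^mR$.

For a large integer $M$ let $\pi_M$ be the projection onto the span of the $\phi_l$ with $\mu_l<R_M$. Define operators of finite rank on $L^2(\partial\Omega)$ by
\[
 K_m(\lambda)=\sum_{R_m\leq\mu_l<R_M}\frac{\langle\cdot,\Gamma_b\phi_l\rangle\,\Gamma_b\phi_l}{\mu_l^2-\lambda^2}\qquad(1\leq m\leq M).
\]
Let $K_0$ be the same sum over all $\mu_l<R_M$, and put $D_m=\det(1+\beta_+K_m)$. Then $D_M=1$, and
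\[
 \det\big(\pi_MP(i\lambda)\pi_M\big)=D_0(\lambda)\prod_{\mu_l<R_M}(\mu_l^2-\lambda^2),
\]
where the determinant on the left is taken on the range of $\pi_M$. Let $\lambda_j^M$ be its zeros in $\Sigma_R$. They satisfy the estimate of Lemma \ref{lem:sector}. Since $\Gamma$ is compact, $\Gamma_b\pi_M\to\Gamma_b$ in operator norm. By (B3), the $\lambda_j^M$ therefore converge with multiplicities, on bounded sets, to the $\lambda_j\in\Sigma_R$.

Let $m\geq1$ and $\mathcal C_m=\partial\Sigma_{R_{m-1}}$, positively oriented. We have $\abs{\mu_l^2-\lambda^2}\geq c(\mu_l^2+\abs\lambda^2)$ on the two rays for all $l$, and also if $\abs\lambda\leq R_{m-1}$ and $\mu_l\geq R_m$. By (\ref{eq:trace}) and Corollary \ref{cor:weyl} we get, on $\mathcal C_m$,
\begin{equation}\label{eq:K}
 \norm{K_m}+\norm{K_{m+1}}\leq C\abs\lambda^{-1},\qquad\norm{K_m-K_{m+1}}_1\leq CR_m^d\abs\lambda^{-2}.
\end{equation}
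Here $\norm\cdot_1$ is the trace norm, and the constants do not depend on $m$ or $M$. The first bound also holds on $\Sigma_R\setminus\Sigma_{R_{m-1}}$. For large $R$ it follows that $\norm{\beta_\pm K_m}$ and $\norm{\beta_\pm K_{m+1}}$ are at most $1/2$ on both sets.

On $\mathcal C_m$, and for $\abs\beta\leq\max\abs{\beta_\pm}$, define
\[
 L_m(\lambda,\beta)=\tr\big[\log(1+\beta K_m)-\log(1+\beta K_{m+1})\big].
\]
Then $L_m(\lambda,0)=0$, and by (\ref{eq:beta}) and (\ref{eq:K}),
\begin{equation}\label{eq:L}
\begin{aligned}
 \partial_\beta L_m&=\tr\big[(1+\beta K_m)^{-1}(K_m-K_{m+1})(1+\beta K_{m+1})^{-1}\big]\\
 &=\tr(K_m-K_{m+1})+O\big(\khat(R_{m-1})R_m^d\abs\lambda^{-2}\big).
\end{aligned}
\end{equation}

Let $f$ be bounded and holomorphic near $\overline{\Sigma_R}$, and real on the real axis. We apply the argument principle to each quotient $D_m/D_{m+1}$. For $m\geq1$ all its zeros and poles in $\Sigma_R$ lie inside $\mathcal C_m$. For fixed $M$ it tends to $1$ at infinity, with logarithmic derivative $O(\abs\lambda^{-2})$. An integration by parts gives
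\begin{equation}\label{eq:formula}
\begin{gathered}
 \sum_jf(\lambda_j^M)-\sum_{R<\mu_l<R_M}f(\mu_l)=\sum_{m=0}^{M-1}X_m,\\
 X_m=-\frac1{2\pi i}\int_{\mathcal C_m}f'(\lambda)L_m(\lambda,\beta_+(\lambda))\,d\lambda\qquad(m\geq1).
\end{gathered}
\end{equation}

For $m=0$ we use the contour $\partial\Sigma_R$. On its rays, (\ref{eq:K}) and (\ref{eq:L}) hold for $m=0$ as well, with constants depending on $R$. Near its arc,
\[
 D_0/D_1=\det\big(1+\beta_+(1+\beta_+K_1)^{-1}(K_0-K_1)\big)
\]
converges uniformly as $M\to\infty$, because $K_0-K_1$ is independent of $M$ and $K_1$ converges in norm. By the choice of $R$, the limit has no zero on the arc. So $X_0$ is given by the integral in (\ref{eq:formula}) over the rays alone, up to an error $O(\sup_{\mathrm{arc}}\abs f)$ which is uniform for large $M$.

\subsection{Proof of Theorem \ref{thm:mean}}
Let $s\geq2$ and $g(\lambda)=(1+\lambda)^{-d-4}$. We have
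\[
 w_m:=\int_{\mathcal C_m}\abs{g(\lambda/s)}\frac{\abs{d\lambda}}{\abs\lambda}\leq C\Big(1+\log_+\frac s{R_m}\Big)g(R_m/s).
\]
Hence $\sum_mR_m^dw_m=O(s^d)$. Since $\khat(R_m)\to0$, also $\sum_m\khat(R_{m-1})R_m^dw_m=o(s^d)$.

\emph{Counting.} Take $f(\lambda)=g(\lambda/s)$. Then $\abs{X_m}\leq Cs^{-1}R_m^dw_m$ for $m\geq1$, and $X_0=O(1)$. So the left side of (\ref{eq:formula}) is $O(s^{d-1})$. For $\lambda=\omega+i\gamma$ as in Lemma \ref{lem:sector},
\[
 g(\lambda/s)=g(\omega/s)\big(1+O(\eps(\omega))\big).
\]
If $R$ is large, the real part is at least $g(\omega/s)/2$. Thus at most $Cs^d$ of the $\lambda_j^M$ have real part below $s$, uniformly in $M$. This bound controls the tails of our sums, so we may let $M\to\infty$. We obtain
\[
 \sum_jg(\omega_j/s)\sim\sum_lg(\mu_l/s).
\]
By (B1) and (B4), $N(s)\sim c_\Omega s^d$.

\emph{Decay rates.} Now take
\[
 f(\lambda)=\int_R^\lambda\frac{g(\lambda'/s)}{\eps(\lambda')}\,d\lambda' .
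\]
It is bounded in $\Sigma_R$, since $\abs{\eps(\lambda)}\geq c\abs\lambda^{-2}$. On the arc it is bounded uniformly in $s$. By (\ref{eq:beta}), the complex conjugate of $X_m$ is obtained by replacing $\beta_+$ with $\beta_-$. We integrate (\ref{eq:L}) from $\beta_-$ to $\beta_+$. The resulting factor $\beta_+-\beta_-$ cancels the denominator of $f'$, and for $m\geq1$ we find
\begin{align*}
 \Im X_m&=-\frac1{2\pi i}\int_{\mathcal C_m}g(\lambda/s)\,\lambda\tr(K_m-K_{m+1})\,d\lambda+O\big(\khat(R_{m-1})R_m^dw_m\big)\\
 &=\frac12\sum_{R_m\leq\mu_l<R_{m+1}}g(\mu_l/s)\norm{\Gamma_b\phi_l}^2+O\big(\khat(R_{m-1})R_m^dw_m\big).
\end{align*}
The same estimate on the rays gives $\Im X_0=O(\log s)$.

On the other side of (\ref{eq:formula}), the values $f(\mu_l)$ are real. For $\lambda=\omega+i\gamma$ as in Lemma \ref{lem:sector}, (\ref{eq:eps}) yields
\[
 \Im f(\lambda)=\int_0^\gamma\Re f'(\omega+iy)\,dy=\frac\gamma{\eps(\omega)}\,g(\omega/s)\big(1+O(\eps(\omega))\big).
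\]
This is $O(\omega g(\omega/s))$, so we may again let $M\to\infty$. All main terms are non-negative and $\eps(\omega)\to0$. Therefore
\[
 \sum_j\frac{\gamma_j}{\eps(\omega_j)}\,g(\omega_j/s)=\frac12\sum_l\norm{\Gamma_b\phi_l}^2g(\mu_l/s)+o(s^d).
\]
Corollary \ref{cor:weyl} and (B4) give $\sum_{\omega_j\leq s}\gamma_j/\eps(\omega_j)\sim S_b\abs\Omega^{-1}c_\Omega s^d$, which is the claim. \qed

\section{Sabine's law for individual modes and for the energy}\label{sec:law}
We now state the remaining main results.

\begin{Theorem}\label{thm:modes}
 For every room and every $c\geq0$,
 \[
  \limsup_{s\to\infty}\frac1{N(s)}\sum_{\omega_j\leq s}\abs{r_j-c}\leq\Av\abs{\varrho-c}.
 \]
 In particular, in a diffuse room $\gamma_j\sim\gamma_*(\omega_j)$ along a subsequence of density one.
\end{Theorem}

\begin{Theorem}\label{thm:energy}
 The following holds.
 \begin{itemize}
 \item[(i)] For every room and every $\vartheta\geq0$,
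 \[
  \liminf_{s\to\infty}\frac1{N(s)}\sum_{0<\mu_l\leq s}E\Big(\frac\vartheta{2\gamma_*(\mu_l)},\ee_l\Big)\geq e^{-\vartheta}.
 \]
 \item[(ii)] For a diffuse room,
 \[
  \lim_{s\to\infty}\frac1{N(s)}\sum_{0<\mu_l\leq s}\ \sup_{t\geq0}\abs{E(t,\ee_l)-e^{-2\gamma_*(\mu_l)t}}=0 .
 \]
 \end{itemize}
\end{Theorem}

\subsection{Some auxiliary definitions}
Fix $0<\delta<1$ and put $I=[1,1+\delta]$. Let $s\to\infty$ along a sequence, and set
\[
 h=1/s,\qquad L=1/(2\gamma_*(s))\to\infty .
\]
For an interval $J$ let $\Pi_J$ be the orthogonal projection onto the span of the $\ee_l$ with $h\mu_l\in J$. Let $N_I$ be the rank of $\Pi_I$.

A sequence of finite dimensional subspaces $V\subset\Ho$, with orthogonal projections $\Pi_V$, is \emph{localized} if
\[
 \tr\big(\Pi_V(1-\Pi_I)\big)=o(N_I).
\]
This implies $\dim V\leq(1+o(1))N_I$. The functions
\[
 e_s(\vartheta)=N_I^{-1}\norm{T(L\vartheta)\Pi_V}_{HS}^2
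\]
are bounded and non-increasing. By Helly's theorem they converge pointwise along a subsequence, and we call any such limit $e$ a \emph{decay curve} of $V$.

Suppose that $V$ is $\A$-invariant and carries the eigenvalues $z_j$, $j\in\mathcal J$, with $h\omega_j\in I$. A triangular basis and the inequality $\gamma_*(\omega_j)\leq\gamma_*(s)$ show that
\begin{equation}\label{eq:schur}
 N_I\,e_s(\vartheta)\geq\sum_{j\in\mathcal J}e^{-2\gamma_jL\vartheta}\geq\sum_{j\in\mathcal J}e^{-r_j\vartheta}.
\end{equation}

\subsection{Localization and dissipation}
\begin{Lemma}\label{lem:loc}
 If $V$ is $\A$-invariant and spanned by root vectors of eigenvalues $z_j$ with $h\omega_j\in I$, then $V$ is localized.
\end{Lemma}
\begin{proof}
 Let $J\subset(0,\infty)$ be a compact interval with $I$ in its interior. For $\sigma>0$ and $\Re w\geq0$ put
 \[
  \Theta(w)=\frac1\pi\int_J\Re\frac1{\sigma+ir+w}\,dr\in[0,1].
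 \]
 By invariance of $V$ we have $\tr\Pi_V(\zeta+h\A)^{-1}=\sum_{\mathcal J}(\zeta-hz_j)^{-1}$. Theorem \ref{thm:mean} gives $\dim V=O(N_I)$. So by Lemma \ref{lem:compare},
 \[
  \tr\Pi_V\big(1-\Theta(h\A_0)\big)=\sum_{j\in\mathcal J}\big(1-\Theta(-hz_j)\big)+o(N_I)\leq(C_J\sigma+o(1))N_I .
 \]
 In the last step we used that $h\gamma_j\to0$ uniformly, by Lemma \ref{lem:sector}. On the range of $1-\Pi_J$ we have $\Theta(h\A_0)\leq1/2$. Letting $\sigma\to0$ we find $\tr\Pi_V(1-\Pi_J)=o(N_I)$. Finally, by Weyl's law the rank of $\Pi_J-\Pi_I$ is an arbitrarily small fraction of $N_I$ when $J$ is close to $I$.
\end{proof}

The next proposition controls the solution on the time scale $L$.

\begin{Proposition}\label{prop:diss}
 Every decay curve $e$ of a localized sequence $V$ satisfies, for all $c\geq0$,
 \[
  -e'\geq(1+\delta)^{-2}\big(c\,e-\Av(c-\varrho)_+\big)
 \]
 in the sense of distributions on $(0,\infty)$.
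\end{Proposition}
\begin{proof}
 Let $(\xx_i)$ be an orthonormal basis of $V$ and $\yy_i(t)=T(t)\xx_i$. Take a real $\chi\in C_c^\infty(0,\infty)$ with $\int\chi^2=1$, and put
 \[
  \hat\yy_i(\omega)=(\hat p_i,\hat v_i,\hat\psi_i)=(2\pi L)^{-1/2}\int\chi(t/L)e^{-i\omega t}\yy_i(t)\,dt .
 \]
 A prime will denote the same transform with $\chi'$ in place of $\chi$. We omit the index $i$ where possible. Then $\hat\yy\in D(\A)$ and
 \begin{equation}\label{eq:quasi}
  (i\omega+\A)\hat\yy=L^{-1}\hat\yy' .
 \end{equation}
 Plancherel's theorem and the energy identity give
 \begin{equation}\label{eq:planch}
 \begin{aligned}
  \int\norm{\hat\yy}^2d\omega&=\int\chi^2\norm{\yy(L\vartheta)}^2d\vartheta,\\
  2L\int\D[\hat\yy]\,d\omega&=\int(\chi^2)'\norm{\yy(L\vartheta)}^2d\vartheta\leq C.
 \end{aligned}
 \end{equation}
 The same formulas hold for $\hat\yy'$ and $\chi'$. Fix an interval $J=[\omega_0-\delta',\omega_0+\delta']\subset(0,\infty)$ with $I$ in its interior.

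 \emph{Step 1: the frequency does not drift.} For each integer $m\geq1$ there is a rational function $\theta$, bounded at infinity and with simple poles in $\Re\zeta<0$, such that
 \[
  \abs{\theta(-i\omega)}^2=\frac{y^{2m}}{1+y^{2m}},\qquad y=\frac{\omega-\omega_0}{\delta'} .
 \]
 This is the Butterworth filter. Given $\eta>0$, choose $m$ so that $\abs\theta\leq\eta$ on $-iI$. Lemma \ref{lem:compare} and the localization of $V$ imply
 \[
  \sum_i\norm{\theta(h\A)\xx_i}^2\leq(C\eta^2+o(1))N_I,
 \]
 with $C$ independent of $\eta$. As $\theta(h\A)$ commutes with $T(t)$, the same bound holds for $\sum_i\int\norm{\theta(h\A)\hat\yy_i}^2d\omega$. By (\ref{eq:quasi}) and the resolvent identity,
 \[
  \theta(h\A)\hat\yy=\theta(-ih\omega)\hat\yy+O(h)\norm{\hat\yy'}
 \]
 uniformly in $\omega\in\R$. Since $\abs{\theta(-ih\omega)}^2\geq1/2$ for $h\omega\notin J$, and $\eta$ is arbitrary,
 \begin{equation}\label{eq:drift}
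  \sum_i\int_{h\omega\notin J}\norm{\hat\yy_i}^2d\omega=o(N_I).
 \end{equation}

 \emph{Step 2: an ensemble.} Consider $u_\alpha=\sqrt2\,\hat p_i(\omega)$, indexed by the pairs $\alpha=(i,\omega)$ with $h\omega\in J$. For any $\xx\in\Ho$, Plancherel's theorem and Bessel's inequality give
 \begin{equation}\label{eq:bessel}
  \sum_i\int\abs{\langle\hat\yy_i,\xx\rangle}^2d\omega\leq\int\chi^2\norm{T(L\vartheta)^*\xx}^2d\vartheta\leq\norm\xx^2 .
 \end{equation}
 Together with (\ref{eq:planch}), this proves condition (a) of Section \ref{sec:ens}. Condition (b), with $\beta=i\omega\khat(i\omega)$, follows from (\ref{eq:quasi}), (\ref{eq:res}) and (\ref{eq:rhs}), because $L\to\infty$. Let $F$ be a density of this ensemble.

 Let $W:L^2(\Omega)\to\Ho$ be the partial isometry with $W\phi_l=\ee_l$ for $\mu_l>0$ and $W1=0$. By (\ref{eq:quasi}) and Lemma \ref{lem:compare}, for $h\omega\in J$,
 \[
  \norm{(1+ih\omega+h\A_0)^{-1}\hat\yy-\hat\yy}\leq o(1)\big(\norm{\hat\yy}+\norm{\hat\yy'}\big).
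 \]
 On the complement of the range of $W$, the spectrum of $h\A_0$ stays away from $-iJ$. Hence $\ens{\norm{\hat\yy-WW^*\hat\yy}^2}\to0$. On the range of $W$, the map $W^*$ is $\sqrt2$ times the first component. So $\ens{\norm{u-W^*\hat\yy}^2}\to0$.

 Now (\ref{eq:bessel}) shows that $F\leq1$. Put $v_I=\abs\Omega\abs{\{\abs\xi\in I\}}$, so that $N_I\sim(2\pi h)^{-d}v_I$. From (\ref{eq:planch}), (\ref{eq:drift}) and Proposition \ref{prop:ens} we get
 \begin{equation}\label{eq:mass}
  v_I^{-1}\int F=\int\chi^2e .
 \end{equation}

 \emph{Step 3: the dissipation.} The third component of (\ref{eq:quasi}) is $(i\omega+\tau)\hat\psi=\Gamma_b\hat p+L^{-1}\hat\psi'$. Multiply by $\sqrt\tau/(i\omega+\tau)$ and take norms:
 \[
  \eps(\omega)^{1/2}\norm{\Gamma_b\hat p}\leq\D[\hat\yy]^{1/2}+(L\omega)^{-1}\D[\hat\yy']^{1/2}.
 \]
 By (\ref{eq:planch}) it follows, uniformly in $i$, that
 \[
  \int_{h\omega\in J}L\eps(\omega)\norm{\Gamma_bu}^2d\omega\leq\int(\chi^2)'\norm{\yy(L\vartheta)}^2d\vartheta+O(h).
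 \]
 On this range of frequencies, $L\eps(\omega)\geq(\max J)^{-2}\abs\Omega/(2S_b)$. We sum over $i$ and apply Proposition \ref{prop:ens} to obtain
 \begin{equation}\label{eq:key}
  \int(\chi^2)'e\geq(\max J)^{-2}\,v_I^{-1}\int\varrho F .
 \end{equation}
 Since $0\leq F\leq1$, we have $\varrho F\geq cF-(c-\varrho)_+$ on $\Omega\times\{\abs\xi\in J\}$. Insert this and (\ref{eq:mass}) into (\ref{eq:key}), and let $J$ shrink to $I$. This proves the asserted inequality when tested against $\chi^2$. That suffices, since $\chi^2$ can be taken to be any translate of a mollifier.
\end{proof}

\subsection{Proof of Theorem \ref{thm:modes}}
Let $V$ be spanned by the root vectors of the $z_j$ with $h\omega_j\in I$ and $r_j<c$. It is localized by Lemma \ref{lem:loc}. Pass to a subsequence along which
\[
 \frac{\dim V}{N_I}\to n_0\leq1,\qquad\frac1{N_I}\sum_{j\in\mathcal J}r_j\to r\leq c,\qquad e_s\to e .
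\]
By (\ref{eq:schur}), $n_0-r\vartheta\leq e(\vartheta)\leq n_0$. Integrate Proposition \ref{prop:diss} over $(0,\vartheta)$, divide by $\vartheta$ and let $\vartheta\to0$. This gives
\[
 (1+\delta)^2r\geq c\,n_0-\Av(c-\varrho)_+ .
\]
Since $c\,n_0-r$ is the limit of $N_I^{-1}\sum_{h\omega_j\in I}(c-r_j)_+$, we have shown that
\[
 \limsup_{s\to\infty}\frac1{N_I}\sum_{h\omega_j\in I}(c-r_j)_+\leq\Av(c-\varrho)_++3\delta c .
\]
Sum over the bands between $s(1+\delta)^{-m-1}$ and $s(1+\delta)^{-m}$, $m\geq0$. By Theorem \ref{thm:mean}, the bands with large $m$ are uniformly negligible. Letting $\delta\to0$ we get
\[
 \limsup_{s\to\infty}\frac1{N(s)}\sum_{\omega_j\leq s}(c-r_j)_+\leq\Av(c-\varrho)_+ .
\]
Finally $\abs{r_j-c}=2(c-r_j)_++r_j-c$, and both $r_j$ and $\varrho$ have mean one. The statement on diffuse rooms is the case $c=1$. \qed

\subsection{Proof of Theorem \ref{thm:energy}}
Write $E_l(\vartheta)=E(\vartheta/(2\gamma_*(\mu_l)),\ee_l)$. For $h\mu_l\in I$ we have $L\leq1/(2\gamma_*(\mu_l))\leq(1+\delta)^2L$.

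(i) Let $V$ be spanned by the root vectors of all $z_j$ with $h\omega_j\in I$. By Theorem \ref{thm:mean}, both $\dim V$ and $\sum_{\mathcal J}r_j$ are asymptotic to $N_I$. With Lemma \ref{lem:loc} this gives
\begin{equation}\label{eq:close}
 \norm{\Pi_V-\Pi_I}_{HS}^2=o(N_I).
\end{equation}
By (\ref{eq:schur}) and Jensen's inequality, $e_s(\vartheta)\geq e^{-\vartheta}-o(1)$. Since $T(t)$ is a contraction, (\ref{eq:close}) allows us to replace $\Pi_V$ by $\Pi_I$. Thus
\[
 \frac1{N_I}\sum_{h\mu_l\in I}E_l(\vartheta)\geq e^{-(1+\delta)^2\vartheta}-o(1).
\]
Sum over bands and let $\delta\to0$.

(ii) Fix $\vartheta>0$. Let $V$ be spanned by the $\ee_l$ with $h\mu_l\in I$ and $E_l(\vartheta)>e^{-\vartheta}$. This sequence is localized, and we may assume that $\dim V/N_I\to n_0$. Proposition \ref{prop:diss} with $c=1$ and $\varrho=1$ shows that each decay curve satisfies $e(\vartheta)\leq n_0e^{-\vartheta/(1+\delta)^2}$. Hence
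\[
 \limsup_{s\to\infty}\frac1{N_I}\sum_{h\mu_l\in I}\big(E_l(\vartheta)-e^{-\vartheta}\big)_+\leq e^{-\vartheta/(1+\delta)^2}-e^{-\vartheta}.
\]
Sum over bands and let $\delta\to0$. Together with (i), this shows that the mean of $\abs{E_l(\vartheta)-e^{-\vartheta}}$ over $\mu_l\leq s$ tends to zero.

Each $E_l$ is non-increasing with values in $[0,1]$. So for $\vartheta_i=\log(m/i)$,
\[
 \sup_{\vartheta\geq0}\abs{E_l(\vartheta)-e^{-\vartheta}}\leq\frac1m+\sum_{i=1}^{m-1}\abs{E_l(\vartheta_i)-e^{-\vartheta_i}} .
\]
Take the mean over $l$, let $s\to\infty$, and then let $m\to\infty$. \qed

\section{Examples}\label{sec:examples}
\subsection{Two kernels}
For $k(t)=e^{-t}t^{a-1}$ with $0<a<1$, the energy decays on the time scale $\omega^a$. For $k(t)=e^{-t}$ we have $\khat(i\omega)=(1-i\omega)/(1+\omega^2)$. The reactive part is then $\omega$ times larger than the dissipative part. Nevertheless, in a diffuse room almost every mode satisfies
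\[
 E(t,\ee_l)=\exp\Big(-\frac{2S_b}{\abs\Omega}\,\frac t{\mu_l^2}\Big)+o(1)\qquad\text{uniformly in }t\geq0 .
\]

\subsection{Diffuse rooms}
\begin{Proposition}
 The room is diffuse for every $b$ if the billiard map is ergodic, if $\Omega$ is a polygon whose angles are rational multiples of $\pi$, or if $\Omega$ is a rectangular box.
\end{Proposition}
\begin{proof}
 In the ergodic case the invariant function $\varrho$ equals its average. In the other cases the reflections in the faces generate a finite linear group $\mathcal G$. For almost every $\xi$, the flow on $\Omega\times\mathcal G\xi$ is ergodic for the product of Lebesgue and counting measure. For polygons this is the theorem of \cite{KMS}, and for boxes it is Kronecker's theorem. Exactly half of the directions in $\mathcal G\xi$ hit a given face. So by (\ref{eq:area}) and Birkhoff's theorem, the limit in (\ref{eq:rho}) equals $4S_b(\abs{\mathcal G}/2)/(\abs{\mathcal G}\abs\Omega)$, and $\varrho=1$.
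\end{proof}
The theorem of \cite{KMS} is used in the same way in \cite{MR} for the equidistribution of eigenfunctions.

\subsection{The disk}
For the unit disk with $b=1$ we have $\ell=2\cos\theta$. Hence $\varrho=1/(2\cos^2\theta)$, where $\sin\theta=\abs{x\wedge\xi}/\abs\xi$. At normal incidence this predicts $\gamma_j\sim\Re\khat(i\omega_j)$, in agreement with the computation in \cite{Stahn} for fixed angular momentum. The disk shows that some hypothesis on the rays is needed for the law for individual eigenvalues.

\begin{Proposition}
 For the unit disk with $b=1$ and any kernel, the mean of $\abs{r_j-1}$ over $\omega_j\leq s$ does not tend to zero.
\end{Proposition}
\begin{proof}
 Let $Q$ be the projection onto the angular Fourier modes of order at least $9s/10$ in absolute value. It commutes with $\A$ and $\A_0$. Let $V$ be as in (\ref{eq:close}). Then $QV$ is invariant and localized. Its dimension is at least $cN_I$, by (\ref{eq:close}) and because the Neumann eigenfunctions have density $F=1$. Let $n_0>0$ and $r$ be the limits belonging to $QV$, as in the proof of Theorem \ref{thm:modes}.

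 The densities arising from $QV$ in Proposition \ref{prop:diss} are supported in $\abs{x\wedge\xi}\geq9/10$. There $\varrho\geq2$ if $\delta$ is small and $J$ is close to $I$. So (\ref{eq:mass}) and (\ref{eq:key}) give $-e'\geq2(1+\delta)^{-2}e$. As before, $r\geq2(1+\delta)^{-2}n_0>n_0$. Thus $r_j$ has mean larger than one, by a fixed amount, on a positive proportion of the spectrum.
\end{proof}

\section{Further research}\label{sec:further}
Our results give no rate of convergence. They also say nothing about the exceptional modes which determine the uniform decay rate studied in \cite{Stahn}. Two questions seem natural.

\textbf{Question 1.} In which rooms does the distribution of the $r_j$ converge to that of $\varrho$? Theorem \ref{thm:modes} gives only an inequality, and tunnelling between invariant sets of rays might make it strict.

\textbf{Question 2.} Let the wall have an additional frictional term $aU_t$ with fixed $a>0$. Does Theorem \ref{thm:mean} hold on Lipschitz domains when Sabine's rate is replaced by Eyring's, which is built from the logarithm of the reflection coefficient?

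\appendix
\section{Billiards in Lipschitz domains}\label{apx:billiard}
For a unit vector $\xi$, the area formula for the projection onto $\xi^\perp$ reads
\begin{equation}\label{eq:area}
 \int_{\xi^\perp}\sum_{x\in\partial\Omega\cap(y+\R\xi)}g(x)\,dy=\int_{\partial\Omega}g\abs{\xi\cdot n}dS .
\end{equation}
So almost every line meets $\partial\Omega$ in finitely many points. At each of them the boundary is differentiable and the line crosses it transversally.

By (\ref{eq:area}), the passage from one end of a chord to the other preserves the measure $dm=\abs{\xi\cdot n}dS\,d\xi$. Specular reflection preserves it too. Their composition is the billiard map. It is defined almost everywhere on $Z=\{(x,\xi)\in\partial\Omega\times\Sph:\xi\cdot n>0\}$ and preserves the finite measure $m$.

Let $\ell(x,\xi)>0$ be the length of the chord ending at $(x,\xi)$, and let $a=4b/(\xi\cdot n)$. Both functions are $m$-integrable. By Birkhoff's theorem, the limit in (\ref{eq:rho}) exists almost everywhere. It is the quotient of the conditional expectations of $a$ and $\ell$ with respect to the invariant sets. We extend $\varrho$ constantly along chords.

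Let $\Phi$ be a bounded invariant function on $Z$, and let $F$ be its extension which is constant on chords. Using (\ref{eq:area}) in the second step, we get
\begin{equation}\label{eq:birk}
 \int_Z4b\,\Phi\,dS\,d\xi=\frac{2S_b}{\abs\Omega}\int_Z\varrho\,\Phi\,\ell\,dm=\frac{2S_b}{\abs\Omega}\int_{\Omega\times\Sph}\varrho F .
\end{equation}
The choice $\Phi=1$ gives $\Av\varrho=1$.

\section{Standard results}\label{apx:tools}
\textbf{(B1) Weyl's law.} On a bounded Lipschitz domain, $\#\{l:\mu_l\leq s\}\sim c_\Omega s^d$. See for instance \cite{NS}.

\textbf{(B2) Heat kernel bounds.} There is a $\varsigma\in(0,1)$ such that $e^{-tH}$ maps $L^2(\Omega)$ to $L^\infty(\Omega)$ with norm at most $C(1+t^{-d/4})$, and to $C^\varsigma(\overline\Omega)$ with norm at most $C(1+t^{-d/4-\varsigma/2})$. These are the De Giorgi--Nash--Moser estimates, applied after flattening the boundary and reflecting evenly. For $G=(1+h^2H)^{-1}$ we have $(d-1)!\,G^d=\int_0^\infty t^{d-1}e^{-t}e^{-th^2H}dt$, and so
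\begin{equation}\label{eq:heat}
 \norm{G^d\phi}_\infty+h^\varsigma[G^d\phi]_{C^\varsigma(\overline\Omega)}\leq Ch^{-d/2}\norm\phi .
\end{equation}

\textbf{(B3) Rouch\'e's theorem for operators} \cite{GS}. Let holomorphic Fredholm families $P_M$ converge in operator norm to $P$, uniformly near a closed disk, and let $P$ be invertible on the boundary circle. Then for large $M$, the families $P_M$ and $P$ have the same number of eigenvalues in the disk, counted with algebraic multiplicity.

\textbf{(B4) The Tauberian theorem for Stieltjes transforms} \cite[Theorem 1.7.4]{BGT}. Let $A$ be non-decreasing on $[0,\infty)$ with $A(0)=0$, and let $c>0$ and $m>d$. Then $A(s)\sim cs^d$ as $s\to\infty$ if and only if
\[
 \int_0^\infty(1+\omega/s)^{-m}dA(\omega)\sim\int_0^\infty(1+\omega/s)^{-m}d(c\,\omega^d).
\]

\begin{thebibliography}{99}
\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.
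\bibitem{Brown} R.~M. Brown, The trace of the heat kernel in Lipschitz domains, \emph{Trans. Amer. Math. Soc.} 339 (1993).
\bibitem{Burq} N. Burq, Quantum ergodicity of boundary values of eigenfunctions: a control theory approach, \emph{Canad. Math. Bull.} 48 (2005).
\bibitem{DFMPa} W. Desch, E. Fa\v{s}angov\'a, J. Milota and G. Propst, Stabilization through viscoelastic boundary damping: a semigroup approach, \emph{Semigroup Forum} 80 (2010).
\bibitem{DFMPb} W. Desch, E. Fa\v{s}angov\'a, J. Milota and G. Propst, Spectrum of a viscoelastic boundary damping problem, \emph{J. Integral Equations Appl.} 23 (2011).
\bibitem{FL} R.~L. Frank and S. Larson, Spectral asymptotics for Robin Laplacians on Lipschitz sets, arXiv:2410.22238.
\bibitem{Gal} J. Galkowski, The quantum Sabine law for resonances in transmission problems, \emph{Pure Appl. Anal.} 1 (2019).
\bibitem{GL} P. G\'erard and \'E. Leichtnam, Ergodic properties of eigenfunctions for the Dirichlet problem, \emph{Duke Math. J.} 71 (1993).
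\bibitem{GS} I.~C. Gohberg and E.~I. Sigal, An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e, \emph{Math. USSR-Sb.} 13 (1971).
\bibitem{HZ} A. Hassell and S. Zelditch, Quantum ergodicity of boundary values of eigenfunctions, \emph{Comm. Math. Phys.} 248 (2004).
\bibitem{Joyce} W.~B. Joyce, Sabine's reverberation time and ergodic auditoriums, \emph{J. Acoust. Soc. Amer.} 58 (1975).
\bibitem{KMS} S. Kerckhoff, H. Masur and J. Smillie, Ergodicity of billiard flows and quadratic differentials, \emph{Ann. of Math.} 124 (1986).
\bibitem{Leb} G. Lebeau, \'Equation des ondes amorties, in \emph{Algebraic and Geometric Methods in Mathematical Physics}, Kluwer, 1996.
\bibitem{MR} J. Marklof and Z. Rudnick, Almost all eigenfunctions of a rational polygon are uniformly distributed, \emph{J. Spectr. Theory} 2 (2012).
\bibitem{MB} P.~M. Morse and R.~H. Bolt, Sound waves in rooms, \emph{Rev. Mod. Phys.} 16 (1944).
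\bibitem{NS} Yu. Netrusov and Yu. Safarov, Weyl asymptotic formula for the Laplacian on domains with rough boundaries, \emph{Comm. Math. Phys.} 253 (2005).
\bibitem{PP} G. Propst and J. Pr\"uss, On wave equations with boundary dissipation of memory type, \emph{J. Integral Equations Appl.} 8 (1996).
\bibitem{RSS} J. Rozendaal, D. Seifert and R. Stahn, Optimal rates of decay for operator semigroups on Hilbert spaces, \emph{Adv. Math.} 346 (2019).
\bibitem{RWY} Z. Rudnick, I. Wigman and N. Yesha, Differences between Robin and Neumann eigenvalues, \emph{Comm. Math. Phys.} 388 (2021).
\bibitem{Sabine} W.~C. Sabine, \emph{Collected Papers on Acoustics}, Harvard University Press, 1922.
\bibitem{Sj} J. Sj\"ostrand, Asymptotic distribution of eigenfrequencies for damped wave equations, \emph{Publ. Res. Inst. Math. Sci.} 36 (2000).
\bibitem{Stahn} R. Stahn, On the decay rate for the wave equation with viscoelastic boundary damping, \emph{J. Differential Equations} 265 (2018); arXiv:1701.01013.
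\bibitem{Zw} M. Zworski, \emph{Semiclassical Analysis}, American Mathematical Society, 2012.
\end{thebibliography}

\end{document}
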